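\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Ex}[Remark]{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}

\DeclareMathOperator{\NC}{\mathit{NC}}
\DeclareMathOperator{\Falg}{\mathcal{F}_{\mathrm{alg}}}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left \langle #1, #2 \right \rangle}
\newcommand{\state}[1]{\varphi \left[ #1 \right]}
\renewcommand{\phi}{\varphi}
\newcommand{\Cum}[1]{R \left[ #1 \right]}
\newcommand{\Fock}{\varphi_{C, \{T_i\}}}
\newcommand{\br}{\medskip\noindent}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\allowdisplaybreaks[1]

\title[Free Meixner states: a short proof]{A short proof of the characterization of free Meixner states}
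\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 33C47, 42C05}

\begin{document}

\begin{abstract}
Anshelevich proved that five conditions on a state on non-commutative polynomials are equivalent: two resolvent forms of the generating function of its orthogonal polynomials, a quadratic equation for its free cumulants, a recursion relation, and a Fock space representation. He also expressed the free cumulants of such states through operators on the Fock space. We deduce both theorems, for faithful and non-faithful states alike, from one first-order identity for a resolvent. The argument needs no bijections between operator words and partitions, no Favard-type theorem, and no earlier results on Sheffer polynomials. From free probability it uses only the moment-cumulant formula.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
This note concerns orthogonal polynomials in non-commuting variables $x_1, \ldots, x_d$. A state $\phi$ on the algebra of such polynomials gives a pre-inner product $\ip{P}{Q} = \state{P^\ast Q}$, and one may ask when there are monic orthogonal polynomials whose generating function is a resolvent,
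\[
F(\mb{z}) \bigl(1 - \mb{x} \cdot \mb{U}(\mb{z})\bigr)^{-1}.
\]
The states for which this happens are the \emph{free Meixner states}. The name comes from Meixner's solution \cite{Meixner} of the corresponding problem for one variable and an exponential generating function. For the one-variable free theory, see \cite{SY,AnsMeixner,Boz-Bryc}.

\br
In several variables, Anshelevich described the faithful free Meixner states in \cite{AnsMulti-Sheffer}, and all of them in \cite{AnsFree-Meixner}. The latter paper has two main theorems: an operator formula for the free cumulants (Theorem~2 there), and the equivalence of five descriptions of the class (Theorem~4 there). The cumulant formula is proved first, through a bijection between words in Fock space operators and nested non-crossing partitions. A further decomposition of these words yields a quadratic equation for the cumulants. The remaining implications use results on Sheffer polynomials from \cite{AnsAppell,AnsMulti-Sheffer}, the Favard-type representation theorem of \cite{AnsMonic}, and a long calculation on the general Fock space which that theorem provides. Later work includes Boolean characterizations of the same class \cite{AnsBoolean}, an infinite-dimensional theory \cite{Boz-Lyt}, and the more general Fock spaces of Anshelevich and Mashburn \cite{Ans-Mashburn}, where the cumulants and their quadratic equation are again obtained from sums over partitions.

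\br
We give a direct proof of both theorems. Let $R$ be the free cumulant generating function of $\phi$, let $D_i$ be the operation which deletes an initial letter $z_i$, and put $G = (1 - \mb{x} \cdot \mb{z} + R(\mb{z}))^{-1}$. For every $\phi$,
\[
x_i G = (D_i + D_i R) \, G.
\]
We use this identity in three ways. Multiplying it by $x_j$ and applying $\phi$ shows that orthogonality forces the quadratic equation. Expanding it in products of the series $D_j R$ turns the quadratic equation into the recursion relation. Evaluating it on the vacuum vector gives the cumulant formula, which is therefore a by-product and no longer the starting point. We never divide by the norm of a polynomial, so non-faithful states need no separate treatment.

\br
Several of the ingredients have appeared before. The series $G$ generates the free Appell polynomials of \cite{AnsAppell}, and the identity above is their recursion relation written as a power series. For $d=1$, after a change of parameter, it is the difference equation for the density of a free exponential family \cite{Bryc-Ismail,Bryc}. The closest earlier argument is in that one-variable setting: Bryc, Fakhfakh, and M{\l}otkowski \cite[Section~3]{BFM}, extending \cite{Fakhfakh}, obtain the recursion from the difference equation, and the variance function by integrating a quadratic polynomial against the density. The Fock space series $E$ used below occurs in the proof of Theorem~4 of \cite{AnsFree-Meixner}, at a stage where the cumulants are already known, and the idea of computing $R$-transforms with eigenvectors of annihilation operators is Haagerup's \cite{Haagerup}. The passage between the two forms of the generating function is a condensed version of Lemma~4 of \cite{AnsMulti-Sheffer} and Theorem~3.21 of \cite{AnsAppell}. Our contribution is to show that the one identity yields the whole multivariate result, including the conditions on the coefficients and the cumulant formula.

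\br
Section~\ref{Section:Preliminaries} contains the definitions and three lemmas, and Section~\ref{Section:Main} the two theorems. None of the results just mentioned is assumed.

\section{Preliminaries}
\label{Section:Preliminaries}
\noindent
Our notation mostly follows \cite{AnsFree-Meixner}. Bold letters stand for $d$-tuples, $\mb{x} \cdot \mb{z} = \sum_i x_i z_i$, and the indices $i, j, k, l$ run over $\set{1, \ldots, d}$.

\subsection{Polynomials and states}
A \emph{multi-index} is a word $\vec{u} = (u(1), \ldots, u(n))$ in the letters $1, \ldots, d$, of length $\abs{\vec{u}} = n \geq 0$. We write $(j, \vec{u})$ for concatenation, and sums over $\vec{u}$ include the empty word $\emptyset$. The monomials $x_{\vec{u}} = x_{u(1)} \cdots x_{u(n)}$, with $x_\emptyset = 1$, form a basis of the algebra $\mf{R}\langle \mb{x} \rangle$ of non-commutative polynomials. The same notation is used for ordered products taken from any other $d$-tuple. The linear involution $\ast$ reverses monomials. A family of polynomials $\set{P_{\vec{u}}}$ is \emph{monic} if $P_\emptyset = 1$ and each $P_{\vec{u}} - x_{\vec{u}}$ has degree less than $\abs{\vec{u}}$. In that case the $P_{\vec{u}}$ with $\abs{\vec{u}} \leq n$ form a basis of the polynomials of degree at most $n$.

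\begin{Defn}
A linear functional $\phi: \mf{R}\langle \mb{x} \rangle \rightarrow \mf{R}$ is \emph{unital} if $\state{1} = 1$, and \emph{normalized} if in addition $\state{x_i} = 0$ and $\state{x_i x_j} = \delta_{ij}$. A unital functional is a \emph{state} if $\state{P^\ast} = \state{P}$ and $\state{P^\ast P} \geq 0$ for all $P$. For a state, we put $\ip{P}{Q} = \state{P^\ast Q}$ and $\norm{P}^2 = \ip{P}{P}$. A \emph{monic orthogonal polynomial system} (MOPS) is a monic family with $\ip{P_{\vec{u}}}{P_{\vec{v}}} = 0$ whenever $\vec{u} \neq \vec{v}$.
\end{Defn}

\noindent
This bilinear form is symmetric but may be degenerate. Left multiplication by $x_i$ is a symmetric operator for it.

\subsection{Fock space construction}
By \emph{coefficients} we mean real numbers $B_{ij}^k$ and $C_{ij}$ with $B_{ij}^k = B_{ik}^j$. They amount to symmetric operators $T_i$ on $\mc{H} = \mf{R}^d$ and a diagonal operator $C$ on $\mc{H} \otimes \mc{H}$, given in the standard basis by
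\[
T_i e_j = \sum_k B_{ij}^k e_k, \qquad C(e_i \otimes e_j) = C_{ij} \, e_i \otimes e_j.
\]
(One may complexify $\mc{H}$, as in \cite{AnsFree-Meixner}; this changes none of the formulas.) Call the coefficients \emph{admissible} if
\begin{equation}
\label{Admissible}
C_{ij} \geq -1 \quad \text{and} \quad B_{ij}^k \, (C_{jl} - C_{kl}) = 0 \quad \text{for all } i, j, k, l.
\end{equation}
The second condition says that, given $j$ and $k$, either all the $B_{ij}^k$ vanish or rows $j$ and $k$ of the array $(C_{ij})$ agree. In operator terms, \eqref{Admissible} reads $I \otimes I + C \geq 0$ and $(T_i \otimes I) C = C (T_i \otimes I)$. Admissibility is assumed only where we say so.

\br
The space $\Falg(\mc{H}) = \bigoplus_{n \geq 0} \mc{H}^{\otimes n}$ has the basis $e_{\vec{u}} = e_{u(1)} \otimes \cdots \otimes e_{u(n)}$, with $e_\emptyset = \Omega$. Let $\ip{\cdot}{\cdot}$ be the inner product making this basis orthonormal. Abbreviate $C_{i, \vec{u}} = C_{i, u(1)}$ for $\vec{u} \neq \emptyset$, and set $C_{i, \emptyset} = 0$. Define
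\begin{align*}
a_i^+ e_{\vec{u}} & = e_{(i, \vec{u})}, & T_i e_{(j, \vec{u})} & = \sum_k B_{ij}^k e_{(k, \vec{u})}, \\
a_i^- e_{(j, \vec{u})} & = \delta_{ij} e_{\vec{u}}, & \tilde{a}_i e_{(j, \vec{u})} & = \delta_{ij} C_{i, \vec{u}} \, e_{\vec{u}},
\end{align*}
with $T_i$, $a_i^-$, and $\tilde{a}_i$ vanishing on $\Omega$.

\begin{Defn}
Let $X_i = a_i^+ + T_i + a_i^- + \tilde{a}_i$. The \emph{Fock functional} of the given coefficients is
\[
\Fock[P] = \ip{\Omega}{P(\mb{X}) \Omega}.
\]
For admissible coefficients it is called a \emph{Fock state}.
\end{Defn}

\noindent
The coefficients also determine a monic family $\set{P_{\vec{u}}}$, through $P_\emptyset = 1$ and
\begin{equation}
\label{Recursion}
\begin{split}
x_i & = P_i, \\
x_i P_{(j, \vec{u})} & = P_{(i, j, \vec{u})} + \sum_k B_{ij}^k P_{(k, \vec{u})} + \delta_{ij} (1 + C_{i, \vec{u}}) P_{\vec{u}}, \qquad \abs{\vec{u}} \geq 0.
\end{split}
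\end{equation}
By definition, the operators $X_i$ act on the vectors $e_{\vec{u}}$ according to the very same rule. So by induction on $\abs{\vec{u}}$,
\begin{equation}
\label{Wick}
P_{\vec{u}}(\mb{X}) \Omega = e_{\vec{u}}.
\end{equation}

\begin{Lemma}
\label{Lemma:Fock}
The only unital functional vanishing on all $P_{\vec{u}}$ with $\vec{u} \neq \emptyset$ is $\Fock$. If the coefficients are admissible, it is a state, and $\set{P_{\vec{u}}}$ is a MOPS for it.
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{Wick}, since the $P_{\vec{u}}$ form a basis. For the second, define a positive semi-definite form on $\Falg(\mc{H})$ by
\[
\ip{e_{\vec{u}}}{e_{\vec{v}}}_C = \delta_{\vec{u}, \vec{v}} \, \kappa_{\vec{u}}, \qquad \kappa_\emptyset = 1, \qquad \kappa_{(i, \vec{u})} = (1 + C_{i, \vec{u}}) \kappa_{\vec{u}}.
\]
The last relation says that $a_i^+$ and $a_i^- + \tilde{a}_i$ are adjoint to each other for this form. The only matrix entries of $T_i$ which can be non-zero are
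\[
\ip{e_{(k, \vec{u})}}{T_i e_{(j, \vec{u})}}_C = B_{ij}^k (1 + C_{k, \vec{u}}) \kappa_{\vec{u}},
\]
and by \eqref{Admissible} they are symmetric in $j, k$. So each $X_i$ is symmetric. Since $\ip{\Omega}{\cdot}_C = \ip{\Omega}{\cdot}$, we get $\Fock[P^\ast Q] = \ip{P(\mb{X}) \Omega}{Q(\mb{X}) \Omega}_C$. Hence $\Fock$ is a state, and orthogonality follows from \eqref{Wick}.
\end{proof}

\subsection{Power series}
We use formal series $A = \sum_{\vec{u}} A_{\vec{u}} z_{\vec{u}}$ in non-commuting indeterminates $z_1, \ldots, z_d$. The $A_{\vec{u}}$ are scalars, polynomials in $\mb{x}$, or vectors in $\Falg(\mc{H})$, and they commute with $\mb{z}$. The left derivatives
\[
D_i A = \sum_{\vec{u}} A_{(i, \vec{u})} z_{\vec{u}}
\]
satisfy
\begin{equation}
\label{Product}
D_i (A A') = (D_i A) A' \quad \text{if $A$ has no constant term.}
\end{equation}
Linear maps, such as $\phi$ or left multiplication by $x_j$, are applied to a series term by term. They commute with $D_i$, with multiplication by scalar series, and with substitution for $\mb{z}$ of scalar series without constant terms.

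\br
A $d$-tuple $\mb{V}$ of scalar series $V_i = z_i + (\text{terms of degree} \geq 2)$ will be called a \emph{change of variable}. It has a two-sided inverse $\mb{V}^{\langle -1 \rangle}$ under composition, which is found degree by degree and is again a change of variable. Consequently every series $A$ has a unique expansion in the products $V_{\vec{u}}$, namely the one read off from $A(\mb{V}^{\langle -1 \rangle})$.

\subsection{Free cumulants}
The free cumulants of a unital functional $\phi$ are defined by the moment-cumulant formula
\[
\state{x_{\vec{u}}} = \sum_{\pi \in \NC(n)} \prod_{V \in \pi} R \Bigl[ \prod_{m \in V} x_{u(m)} \Bigr], \qquad n = \abs{\vec{u}} \geq 1,
\]
and extended linearly; here $\NC(n)$ is the set of non-crossing partitions of $\set{1, \ldots, n}$. This formula is a bijection between unital functionals and scalar series $R(\mb{z}) = \sum_{\vec{u} \neq \emptyset} \Cum{x_{\vec{u}}} z_{\vec{u}}$ without constant term. In terms of $M(\mb{w}) = \state{(1 - \mb{x} \cdot \mb{w})^{-1}}$ it reads
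\begin{equation}
\label{Moment-cumulant}
M(\mb{w}) = 1 + R \bigl( \mb{w} M(\mb{w}) \bigr), \qquad \mb{w} M(\mb{w}) = \bigl( w_1 M(\mb{w}), \ldots, w_d M(\mb{w}) \bigr),
\end{equation}
because each element of the class containing $1$ is followed by a possibly empty gap, and the gaps carry arbitrary non-crossing partitions; see \cite[Lecture~16]{Nica-Speicher}.

\subsection{The resolvent}
Let $\phi$ be a normalized functional, not necessarily positive. Normalization means that $R = \sum_i z_i^2 + (\text{terms of degree} \geq 3)$. Write
\[
R_i = D_i R, \qquad R_{\vec{u}} = R_{u(1)} \cdots R_{u(n)}, \qquad R_\emptyset = 1.
\]
Since $\mb{D} R = (R_1, \ldots, R_d)$ is a change of variable, we may define polynomials $Q_{\vec{u}}$ by
\begin{equation}
\label{Expansion}
G(\mb{z}) = \bigl( 1 - \mb{x} \cdot \mb{z} + R(\mb{z}) \bigr)^{-1} = \sum_{\vec{u}} Q_{\vec{u}}(\mb{x}) R_{\vec{u}}(\mb{z}).
\end{equation}
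They form a monic family, by induction: the coefficient of $z_{\vec{u}}$ in $G = \sum_n (\mb{x} \cdot \mb{z} - R)^n$ is $x_{\vec{u}}$ plus terms of lower degree, and it differs from $Q_{\vec{u}}$ by a linear combination of the $Q_{\vec{v}}$ with $\abs{\vec{v}} < \abs{\vec{u}}$.

\begin{Lemma}
\label{Lemma:Resolvent}
For every normalized functional $\phi$,
\begin{gather}
x_i G = (D_i + R_i) G, \label{Key} \\
G \bigl( \mb{w} M(\mb{w}) \bigr) = M(\mb{w})^{-1} (1 - \mb{x} \cdot \mb{w})^{-1}, \label{Kernel} \\
\state{G} = 1, \qquad \state{x_i G} = R_i, \qquad \state{x_j x_i G} = D_i R_j + R_i R_j. \label{Moments}
\end{gather}
\end{Lemma}

\begin{proof}
For \eqref{Key}, apply $D_i$ to $G = 1 + (\mb{x} \cdot \mb{z} - R) G$ and use \eqref{Product}. By \eqref{Moment-cumulant}, the substitution $\mb{z} = \mb{w} M(\mb{w})$ turns $1 - \mb{x} \cdot \mb{z} + R(\mb{z})$ into $(1 - \mb{x} \cdot \mb{w}) M(\mb{w})$, which gives \eqref{Kernel}. The value of $\phi$ on the right-hand side of \eqref{Kernel} is $1$, and the substitution is invertible, so $\state{G} = 1$. Now \eqref{Key} gives $\state{x_i G} = (D_i + R_i) 1 = R_i$, and then $\state{x_j x_i G} = (D_i + R_i) \state{x_j G} = (D_i + R_i) R_j$.
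\end{proof}

\begin{Lemma}
\label{Lemma:PDE}
Fix any coefficients, admissible or not. There is exactly one normalized functional whose free cumulant generating function satisfies
\begin{equation}
\label{PDE}
D_i D_j R = \delta_{ij} + \sum_k B_{ij}^k \, D_k R + C_{ij} \, (D_i R) (D_j R) \quad \text{for all } i, j,
\end{equation}
namely $\Fock$. For this functional, $Q_{\vec{u}} = P_{\vec{u}}$ for all $\vec{u}$.
\end{Lemma}

\begin{proof}
Equation \eqref{PDE} prescribes the coefficient of $z_j z_i z_{\vec{u}}$ in $R$ in terms of those of lower degree. Starting with zero constant and linear terms, it therefore produces a solution, whose quadratic part is $\sum_i z_i^2$. So a normalized functional satisfying \eqref{PDE} exists.

\br
Let $\phi$ be any such functional. By \eqref{Product}, \eqref{PDE}, and $B_{ik}^j = B_{ij}^k$,
\[
\begin{split}
(D_i + R_i) R_{(k, \vec{v})} & = (D_i R_k + R_i R_k) R_{\vec{v}} \\
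& = \delta_{ik} R_{\vec{v}} + \sum_j B_{ij}^k R_{(j, \vec{v})} + (1 + C_{ik}) R_{(i, k, \vec{v})}.
\end{split}
\]
So inserting \eqref{Expansion} into \eqref{Key} gives
\[
\sum_{\vec{v}} x_i Q_{\vec{v}} R_{\vec{v}} = R_i + \sum_{k, \vec{v}} Q_{(k, \vec{v})} \Bigl( \delta_{ik} R_{\vec{v}} + \sum_j B_{ij}^k R_{(j, \vec{v})} + (1 + C_{ik}) R_{(i, k, \vec{v})} \Bigr).
\]
Comparing the terms in $R_\emptyset$ and in $R_{(j, \vec{u})}$, we obtain the two lines of \eqref{Recursion} for the family $\set{Q_{\vec{u}}}$; the separate summand $R_i$ supplies the term $\delta_{ij}$ when $\vec{u} = \emptyset$. Thus $Q_{\vec{u}} = P_{\vec{u}}$. Now $\state{G} = 1$ says that $\state{P_{\vec{u}}} = 0$ for $\vec{u} \neq \emptyset$, and so $\phi = \Fock$ by Lemma~\ref{Lemma:Fock}.
\end{proof}

\section{Main theorems}
\label{Section:Main}

\begin{Thm}[{\cite[Theorem 2]{AnsFree-Meixner}}]
\label{Thm:Cumulants}
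Put $S_i = X_i - a_i^- = a_i^+ + T_i + \tilde{a}_i$. The functional $\Fock$ has $\Cum{x_i} = 0$ and, for every polynomial $P$,
\[
\Cum{x_i P(\mb{x}) x_j} = \ip{e_i}{P(\mb{S}) e_j}.
\]
For a Fock state, the right-hand side also equals $\ip{e_i}{P(\mb{S}) e_j}_C$.
\end{Thm}

\begin{proof}
By Lemma~\ref{Lemma:PDE} and \eqref{Wick}, the linear map $P \mapsto P(\mb{X}) \Omega$ takes $G$ to
\[
E = \sum_{\vec{u}} e_{\vec{u}} R_{\vec{u}},
\]
and so takes \eqref{Key} to $X_i E = D_i E + R_i E$. But $a_i^- E = \sum_{\vec{u}} e_{\vec{u}} R_{(i, \vec{u})} = R_i E$. Subtracting,
\[
S_i E = D_i E.
\]
Since $E$ has constant term $\Omega$, this means that $E = \sum_{\vec{u}} (S_{\vec{u}} \Omega) z_{\vec{u}}$. The coefficient of $z_{\vec{u}}$ in the equality $R_i = \ip{e_i}{E}$ is therefore
\[
\Cum{x_i x_{\vec{u}}} = \ip{e_i}{S_{\vec{u}} \Omega}.
\]
It remains to note that $S_j \Omega = e_j$, and that $\ip{e_i}{\cdot}_C = \ip{e_i}{\cdot}$ because $\kappa_i = 1$.
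\end{proof}

\begin{Thm}[{\cite[Theorem 4]{AnsFree-Meixner}}]
\label{Thm:Meixner}
For a normalized state $\phi$ on $\mf{R}\langle \mb{x} \rangle$, faithful or not, with free cumulant generating function $R$, these five conditions are equivalent.
\begin{enumerate}
\item
For some scalar series $F = 1 + (\text{terms of degree} \geq 2)$ and some change of variable $\mb{U}$, the series
\[
F(\mb{z}) \bigl( 1 - \mb{x} \cdot \mb{U}(\mb{z}) \bigr)^{-1}
\]
is the generating function of a MOPS for $\phi$.
\item
The series
\[
\Bigl( 1 - \mb{x} \cdot (\mb{D} R)^{\langle -1 \rangle}(\mb{z}) + R \bigl( (\mb{D} R)^{\langle -1 \rangle}(\mb{z}) \bigr) \Bigr)^{-1}
\]
is the generating function of a MOPS for $\phi$.
\item
For some admissible coefficients, $R$ satisfies equation~\eqref{PDE}.
\item
For some admissible coefficients, the polynomials given by the recursion~\eqref{Recursion} satisfy $\state{P_{\vec{u}}} = 0$ for all $\vec{u} \neq \emptyset$.
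\item
For some admissible coefficients, $\phi$ is the Fock state $\Fock$.
\end{enumerate}
\end{Thm}

\begin{proof}
By \eqref{Expansion}, the series in (b) is $\sum_{\vec{u}} Q_{\vec{u}} z_{\vec{u}}$, so (b) says that the $Q_{\vec{u}}$ are orthogonal. Lemma~\ref{Lemma:Fock} gives (d)~$\Leftrightarrow$~(e), Lemma~\ref{Lemma:PDE} gives (c)~$\Leftrightarrow$~(e), and together they give (e)~$\Rightarrow$~(b).

\br
(b) $\Rightarrow$ (c).
Put
\[
B_{ij}^k = \state{x_j x_i x_k}, \qquad C_{ij} = \norm{Q_{(i,j)}}^2 - 1.
\]
Since $\phi$ is a state, $B_{ij}^k = B_{ik}^j$ and $C_{ij} \geq -1$. The polynomial $Q_k$ is monic and orthogonal to $1$, so $Q_k = x_k$. The difference $x_i x_j - Q_{(i,j)}$ has degree at most one, so it is orthogonal to every $Q_{\vec{u}}$ with $\abs{\vec{u}} \geq 2$. Hence by \eqref{Moments} and \eqref{Expansion},
\[
D_i R_j + R_i R_j = \sum_{\vec{u}} \ip{x_i x_j}{Q_{\vec{u}}} R_{\vec{u}} = \delta_{ij} + \sum_k B_{ij}^k R_k + (1 + C_{ij}) R_i R_j,
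\]
which is \eqref{PDE}. By Lemma~\ref{Lemma:PDE}, which does not require admissibility, the $Q_{\vec{u}}$ satisfy \eqref{Recursion}. Therefore
\[
\ip{Q_{(k,l)}}{x_i Q_{(j,l)}} = B_{ij}^k (1 + C_{kl}).
\]
Both the left-hand side and $B_{ij}^k$ are symmetric in $j, k$. So $B_{ij}^k (C_{jl} - C_{kl}) = 0$, and the coefficients are admissible.

\br
(a) $\Rightarrow$ (b).
Let $H$ be the series in (a). It begins with $1 + \mb{x} \cdot \mb{z}$, so orthogonality gives
\[
\state{H} = 1, \qquad \state{x_i H} = z_i.
\]
The first equality says that $F = M(\mb{U})^{-1}$. So by \eqref{Kernel}, $H = G(\mb{W})$ with $\mb{W} = \mb{U} M(\mb{U})$. By \eqref{Moments}, the second equality now says that $R_i(\mb{W}) = z_i$. Thus $\mb{W} = (\mb{D} R)^{\langle -1 \rangle}$, and $H$ is the series in (b).

\br
(b) $\Rightarrow$ (a).
With $\mb{W} = (\mb{D} R)^{\langle -1 \rangle}$, take $F = (1 + R(\mb{W}))^{-1}$ and $U_i = W_i F$. These series have the required form, and
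\[
1 - \mb{x} \cdot \mb{W} + R(\mb{W}) = (1 - \mb{x} \cdot \mb{U}) F^{-1}.
\]
Inverting both sides gives (a).
\end{proof}

\subsection{Comments on the hypotheses}

\begin{Remark}
The statement in \cite{AnsFree-Meixner} assumes at the outset that $\phi$ has a MOPS. We did not need this, and each of the five conditions implies it. Also, the proof of (b)~$\Rightarrow$~(c) used the relations $\ip{Q_{\vec{v}}}{Q_{\vec{u}}} = 0$, $\vec{u} \neq \vec{v}$, only for $\abs{\vec{v}} \leq 2$, so these already imply that $\phi$ is a free Meixner state. For $d = 1$, compare \cite[Section~3]{BFM}.
\end{Remark}

\begin{Ex}
Part (e) of Theorem~4 in the February 2007 preprint of \cite{AnsFree-Meixner} calls the matrix $C$ non-negative. The intended condition is $I \otimes I + C \geq 0$, which is what that paper imposes in its definition of Fock states and in its parts (c) and (d), and what we have used. To see that $C \geq 0$ cannot be required, take $d = 1$, $B_{11}^1 = 0$, and $C_{11} = -1$. The recursion gives the polynomials $1$, $x$, and $x^{n} (x^2 - 1)$ for $n \geq 0$, so the Bernoulli distribution $\frac{1}{2} (\delta_{-1} + \delta_1)$ satisfies (d). Its fourth moment is $1$. On the other hand, the fourth moment of a one-variable Fock state is $2 + (B_{11}^1)^2 + C_{11}$, which is at least $2$ if $C \geq 0$.
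\end{Ex}

\end{document}
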